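\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\hb}{\mathcal{H}}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}
\newtheorem{example}{\bf Example}

\title[Null vectors of the braided Fock inner product]
{A short proof of the kernel theorem for Wick algebras with braided coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L55, 81S05, 20F55}
\keywords{Wick algebra, Fock representation, braid relation, Coxeter group}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of J{\o}rgensen, Proskurin and
Samo\u{\i}lenko that the null vectors of the Fock inner product defined by a
braided selfadjoint contraction $T$ form the ideal generated by $\ker(1+T)$.
The proof applies unchanged to all finite Coxeter groups and to Hilbert spaces
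of any dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

To realize the Fock representation of a Wick algebra on a Hilbert space, one
has to know that the operators $P_n$ defining the Fock inner product are
positive, and one has to find their kernels (see \cite{JSW}). Suppose that the
operator of coefficients $T$ is braided and $\Vert T\Vert\le 1$. Positivity was
proved in this case by Bo\.zejko and Speicher \cite{BS}. The kernels were found
by J{\o}rgensen, Proskurin and Samo\u{\i}lenko
\cite[Theorem~2 and Remark~4]{JPS}:
\begin{equation}\label{eq:jps}
\ker P_{n+1}=\overline{\sum_{k=1}^n\ker(1+T_k)}.
\end{equation}
Later work on deformed commutation relations, such as \cite{BLW} and
\cite{DKLP}, quotes this formula from \cite{JPS}, and we know of no other
proof in the literature.

The proof in \cite{JPS} studies the operator $U$ attached to the longest
permutation. It shows that $\ker P_{n+1}$ is invariant under $U$, establishes
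the rule $T_kU=UT_{n+1-k}$, and splits $\ker P_{n+1}$ into the range and the
kernel of $1-U^2$. The range is handled by induction and the Euler--Solomon
formula. For the kernel, $1-U^2$ is expanded as a sum of positive operators,
the $T_k$ are shown to act on that subspace as involutions, and a vector is
averaged over its orbit under the symmetric group.

In this article we keep the induction and the Euler--Solomon formula, both of
which go back to \cite{BS}, and dispense with the invariant subspaces, the
commutation rule, the splitting, the expansion and the averaging. Instead we
take one unit vector $v\in\ker P_{n+1}$ orthogonal to the right side of
\eqref{eq:jps}, and compute one number: $\langle v,Uv\rangle=\pm1$. As in
\cite{JPS}, a vector whose norm is preserved by $U$ satisfies $T_k^2v=v$.
For our $v$, orthogonality improves this at once to $T_kv=v$, which is
incompatible with $P_{n+1}v=0$.

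In sec.~\ref{S1} we fix notation and derive the two identities we need from
three textbook facts about Coxeter groups. Sec.~\ref{S2} contains the proof,
which uses nothing else. In sec.~\ref{S3} we recover from the theorem the
positivity of the Fock inner product and the kernel of the Fock
representation, and give two examples.

\section{Preliminaries}\label{S1}

\noindent
{\bf 1.} Let $\hb=\mathbb{C}^d$, with orthonormal basis $e_1,\dots,e_d$. Given
numbers $T_{ij}^{kl}=\overline{T_{ji}^{lk}}$, the Wick algebra $W(T)$ of
\cite{JSW} is the unital $*$-algebra with generators $a_1,\dots,a_d$ and
relations
\[
a_i^*a_j=\delta_{ij}1+\sum_{k,l}T_{ij}^{kl}a_la_k^*.
\]
Its operator of coefficients is the selfadjoint operator $T$ on
$\hb\otimes\hb$ with $Te_k\otimes e_l=\sum_{i,j}T_{ik}^{lj}e_i\otimes e_j$.
We write $T_k$ for $T$ acting in the factors $k$ and $k+1$ of a tensor power
of $\hb$, and call $T$ \emph{braided} if $T_1T_2T_1=T_2T_1T_2$. The operators
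$P_n$ on $\hb^{\otimes n}$ are defined by $P_0=1$, $P_1=1$ and
\begin{equation}\label{eq:rec}
P_{n+1}=(1\otimes P_n)(1+T_1+T_1T_2+\dots+T_1T_2\cdots T_n).
\end{equation}
The Fock inner product $\langle\cdot,\cdot\rangle_0$ on the tensor algebra
$\mathcal{T}(\hb)$ makes different tensor powers orthogonal, and equals
$\langle X,P_nY\rangle$ for $X,Y\in\hb^{\otimes n}$.
\medskip

\noindent
{\bf 2.} Let $(W,S)$ be a finite Coxeter system, with length function
$w\mapsto|w|$. For $J\subseteq S$ let $W_J$ be the subgroup generated by $J$,
and put
\[
A(w)=\{s\in S:|sw|>|w|\},\qquad D_J=\{w\in W:J\subseteq A(w)\}.
\]
(Our $D_J$ consists of the inverses of the elements of the set so denoted in
\cite{BS} and \cite{JPS}.) We use the following standard facts; see
\cite[Theorem~3.3.1 and secs.~2.3, 2.4]{BB}.
\begin{enumerate}
\item[(a)] Any two reduced words for an element of $W$ are connected by braid
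moves $sts\cdots\to tst\cdots$, with as many letters on each side as the order
of $st$.
\item[(b)] $(W_J,J)$ is a Coxeter system, and its length function is the
restriction of that of $W$. Each $w\in W$ is uniquely a product $w=xy$ with
$x\in W_J$, $y\in D_J$, and then $|w|=|x|+|y|$. In particular, $D_S=\{e\}$.
\item[(c)] $A(w)$ is empty exactly when $w$ is the longest element $w_0$ of
$W$. Moreover, $|w_0s|=|w_0|-1$ for all $s\in S$.
\end{enumerate}

Let $T_s$, $s\in S$, be bounded selfadjoint operators on a Hilbert space
$\mathcal{K}$ which satisfy the braid relations
$T_sT_tT_s\cdots=T_tT_sT_t\cdots$ corresponding to the moves in (a). Following
\cite{BS}, put $\phi(e)=1$ and
\[
\phi(w)=T_{s_1}\cdots T_{s_m}\quad\text{for a reduced word }w=s_1\cdots s_m,
\qquad P(M)=\sum_{w\in M}\phi(w)
\]
for $M\subseteq W$. By (a), $\phi$ is well defined. Clearly
$\phi(xy)=\phi(x)\phi(y)$ when $|xy|=|x|+|y|$, and $\phi(w)^*=\phi(w^{-1})$, so
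that $P(W)$ is selfadjoint. From (b) we get
\begin{equation}\label{eq:fact}
P(W)=P(W_J)P(D_J).
\end{equation}
A nonempty finite set has as many even subsets as odd ones, so (c) gives the
Euler--Solomon formula (\cite{Sol}, \cite[Lemma~2.6]{BS}):
\begin{equation}\label{eq:es}
\sum_{J\subseteq S}(-1)^{|J|}P(D_J)
=\sum_{w\in W}\phi(w)\sum_{J\subseteq A(w)}(-1)^{|J|}=\phi(w_0).
\end{equation}

For braided $T$, take $W=S_{n+1}$ with the generators $\sigma_k=(k,k+1)$, and
let $T_{\sigma_k}=T_k$ on $\mathcal{K}=\hb^{\otimes(n+1)}$. If
$J=\{\sigma_2,\dots,\sigma_n\}$, then
$D_J=\{e,\sigma_1,\sigma_1\sigma_2,\dots,\sigma_1\cdots\sigma_n\}$, and
\eqref{eq:fact} is the recursion \eqref{eq:rec}. Hence $P_{n+1}=P(S_{n+1})$.

\section{The kernel of $P_n$}\label{S2}

\begin{theorem}
Let $(W,S)$ be a finite Coxeter system, and let $T_s$, $s\in S$, be selfadjoint
contractions on a Hilbert space $\mathcal{K}$ satisfying the braid relations.
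Then
\begin{equation}\label{eq:main}
\ker P(W)=\overline{\sum_{s\in S}\ker(1+T_s)}.
\end{equation}
In particular, for a Wick algebra with braided $T$, $\Vert T\Vert\le1$, and
for all $n\ge1$,
\[
\ker P_{n+1}=\sum_{k=1}^n\ker(1+T_k)
=\sum_{k+l=n-1}\hb^{\otimes k}\otimes\ker(1+T)\otimes\hb^{\otimes l}.
\]
\end{theorem}

\begin{proof}
We use induction on $|S|$; for $S=\emptyset$ both sides of \eqref{eq:main} are
zero. Denote the right side by $N$. The adjoint of \eqref{eq:fact} for
$J=\{s\}$ reads $P(W)=P(D_{\{s\}})^*(1+T_s)$, so $N\subseteq\ker P(W)$.
If the inclusion is strict, there is a unit vector $v\in\ker P(W)$
orthogonal to $N$.

For $J\ne S$, \eqref{eq:fact} gives $P(D_J)v\in\ker P(W_J)$, and
$\ker P(W_J)\subseteq N$ by induction. So when \eqref{eq:es} is applied to $v$
and paired with $v$, only the term $P(D_S)=1$ survives:
\[
\langle v,\phi(w_0)v\rangle=(-1)^{|S|}.
\]

Fix $s\in S$. By (c), $\phi(w_0)=\phi(w_0s)T_s$, and $\phi(w_0s)$ is a
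contraction. Hence $\Vert T_sv\Vert\ge1$, that is,
$\langle v,(1-T_s^2)v\rangle\le0$. Since $1-T_s^2\ge0$, it follows that
$(1-T_s^2)v=0$. Thus $u=(1-T_s)v$ lies in $\ker(1+T_s)\subseteq N$, and
\[
\Vert u\Vert^2=\langle v,(1-T_s)u\rangle=2\langle v,u\rangle=0.
\]
So $T_sv=v$ for every $s\in S$. But then $P(W)v=|W|\,v\ne0$, a contradiction.

For a Wick algebra take $W=S_{n+1}$; the closure is not needed, because
$\hb^{\otimes(n+1)}$ is finite-dimensional.
\end{proof}

\begin{remark}
For $W=S_{n+1}$, formula \eqref{eq:main} is \eqref{eq:jps} in the full
generality of \cite[Remark~4]{JPS}. In that case the induction passes only
through products of symmetric groups, $|w|$ is the number of inversions, and
$w_0$ is the order-reversing permutation.
\end{remark}

\section{Corollaries and examples}\label{S3}

The two propositions below are the known consequences of the theorem for
$W(T)$. The deformation argument in the first comes from \cite{BS}, and the
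argument by least degree in the second from \cite[Proposition~1]{JPS}.

\begin{proposition}\label{pos}
If $T$ is braided and $\Vert T\Vert\le1$, then $P_n\ge0$ for all $n$. If
$-1<T\le1$, then $P_n>0$.
\end{proposition}

\begin{proof}
For $0\le t<1$ the operator $tT$ is a braided contraction with
$\ker(1+tT)=\{0\}$. By the theorem, the corresponding Hermitian matrix $P_n(t)$
is invertible. It is continuous in $t$ and $P_n(0)=1$, so its eigenvalues stay
positive. Letting $t\to1$ gives $P_n\ge0$. If $-1<T$, the theorem also gives
$\ker P_n=\{0\}$.
\end{proof}

Identify $\mathcal{T}(\hb)$ with the subalgebra of $W(T)$ generated by the
$a_i$. We recall from \cite{JSW} that $W(T)$ is spanned by the products $XY^*$
with $X,Y\in\mathcal{T}(\hb)$, and that the formulas
$\lambda_0(a_i)Y=e_i\otimes Y$, $\lambda_0(a_i^*)1=0$ determine a
$*$-representation on $(\mathcal{T}(\hb),\langle\cdot,\cdot\rangle_0)$. It
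descends to $\mathcal{F}=\mathcal{T}(\hb)/\mathcal{I}$, where
$\mathcal{I}=\bigoplus_n\ker P_n$ is the null space of the form. This is the
Fock representation.

\begin{proposition}
If $T$ is braided and $\Vert T\Vert\le1$, the kernel of the Fock representation
is the $*$-ideal $\mathcal{J}$ of $W(T)$ generated by $\ker(1+T)$. In
particular, the representation is faithful when $-1<T\le1$.
\end{proposition}

\begin{proof}
By the theorem, $\mathcal{I}$ is the two-sided ideal of $\mathcal{T}(\hb)$
generated by $\ker(1+T)$. Therefore $\mathcal{I}\subseteq\mathcal{J}$, and
$\mathcal{I}$ acts as zero on $\mathcal{F}$. The kernel of the representation
is a $*$-ideal, so it contains $\mathcal{J}$.

By Proposition~\ref{pos} we can choose homogeneous tensors $X_\alpha$ whose
classes are orthonormal and span $\mathcal{F}$. An element $Z$ of the kernel is
congruent modulo $\mathcal{J}$ to a finite sum
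$\sum c_{\alpha\beta}X_\alpha X_\beta^*$. Suppose that some coefficient is
nonzero, and choose $c_{\alpha\gamma}\ne0$ with $\deg X_\gamma$ least. If
$\deg X_\beta\ge\deg X_\gamma$, the identity
\[
\langle Y,\lambda_0(X_\beta^*)X_\gamma\rangle_0
=\langle X_\beta\otimes Y,X_\gamma\rangle_0,\qquad Y\in\mathcal{T}(\hb),
\]
shows that $\lambda_0(X_\beta^*)X_\gamma=\delta_{\beta\gamma}1$ in
$\mathcal{F}$. Hence
$0=\lambda_0(Z)X_\gamma=\sum_\alpha c_{\alpha\gamma}X_\alpha$ in $\mathcal{F}$,
which is impossible. So $Z\in\mathcal{J}$.
\end{proof}

In the terminology of \cite{JSW} and \cite{JPS}, the ideal of
$\mathcal{T}(\hb)$ generated by $\ker(1+T)$ is the largest quadratic Wick ideal.

\begin{example}
For the $q_{ij}$-CCR of \cite{BS},
\[
a_i^*a_j=\delta_{ij}1+q_{ij}a_ja_i^*,\qquad q_{ji}=\overline{q_{ij}},
\]
the operator $Te_i\otimes e_j=q_{ji}e_j\otimes e_i$ is braided. If all
$|q_{ij}|\le1$, it is a contraction, and the kernel of the Fock representation
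is generated as a $*$-ideal by the elements $a_ja_i-q_{ij}a_ia_j$ with
$|q_{ij}|=1$.
\end{example}

\begin{example}
The norm bound cannot be omitted, even when $T>-1$. In the preceding example
take $d=2$, $q_{11}=4$, $q_{12}=\frac12$, $q_{22}=0$. The eigenvalues of $T$
are $4,\pm\frac12,0$, so $\ker(1+T)=\{0\}$. For
\[
X=e_1\otimes e_1\otimes e_2+e_2\otimes e_1\otimes e_1,\qquad
Y=e_1\otimes e_2\otimes e_1,
\]
we find $P_3X=\frac{25}{4}X+5Y$ and $P_3Y=\frac52X+2Y$. Thus
$X-\frac52Y\in\ker P_3$; this is the familiar quantum Serre relation at $q=2$.
\end{example}

\end{document}
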